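# A short proof that exceptional graphs for the random walk exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru, Groenland, Johnston, Narayanan, Roberts and Scott proved that the steps of a simple random walk on $\mathbb Z^2$ almost surely induce a transient walk on some subgraph of $\mathbb Z^2$. We give a half-page proof whose only estimate is one application of Cauchy–Schwarz. It also covers countably many walks. An independent second proof chooses the rows of the subgraph by majority vote and gives escape at rate at least $t^{3/4-o(1)}$.

## 1. Introduction

Let $W$ be an infinite word whose letters are independent and uniform on $\{\rightarrow,\leftarrow,\uparrow,\downarrow\}$. For a spanning subgraph $G\subset\mathbb Z^2$, the *induced walk* $W_G$ starts at the origin and reads the letters in order. It takes the indicated step if that edge belongs to $G$, and otherwise stands still.

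For fixed $G$ this is simple random walk on $G$ with pauses. Pólya's theorem and Rayleigh monotonicity (see [5]) therefore give the following classical fact.

**(R)** *On a fixed connected subgraph of $\mathbb Z^2$, from any starting site, the walk almost surely visits every site infinitely often.*

The main theorem of [1] says that this fails when the graph may depend on the word.

**Theorem 1** ([1, Theorem 1.1]). *Almost surely there is a subgraph $H\subset\mathbb Z^2$ such that $W_H$*

1. *visits each site reachable from the origin in $H$ finitely many times, and*
2. *fails to visit infinitely many sites reachable from the origin in $H$.*

**Theorem 2** ([1, Theorem 1.2]). *Let $W_1,W_2,\dots$ be independent copies of $W$. Almost surely there is a single subgraph $H$ such that every $(W_i)_H$ has properties 1 and 2.*

### Previous work

The only written proof I know is that of [1]. A note there reports that Balister, Bollobás, Leader and Walters obtained Theorem 1 independently. I have not seen their argument.

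The proof in [1] uses exponentially spaced vertical lines and leaves one passage between consecutive lines. Its main work is to show that the walk rarely retreats from the $n$th line to the previous one. For this it cuts the walk into excursions at fixed heights and couples it to an auxiliary teleporting process. It runs that process for $3^n$ excursions and controls two bad events, using two gambler's-ruin estimates, a local-time bound and a cutoff at $(7/4)^n$. The proof of Theorem 2 is sketched.

### What is new

**The simplified proof of Theorem 1 is Section 2, which is complete on its own.** The vertical lines, the single passages and the final use of Borel–Cantelli come from [1]. The graph is now given by one deletion rule, and the whole excursion analysis is replaced by two exact identities,
$$2\,\mathbb E X^-=\mathbb E|Y|,\qquad \mathbb E Y^2=2\,\mathbb E X^+ ,$$
where $x^\pm=\max(\pm x,0)$. Cauchy–Schwarz then bounds the mean displacement to the left by the square root of the mean displacement to the right. There are no excursions, couplings, cutoffs or quoted random-walk estimates.

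Section 3 proves Theorem 2 by the same calculation.

Section 4 gives a second proof of Theorem 1 with a different graph, which needs no stages. It is slightly longer than Section 2, but it also gives the lower bound $3/4$, in dimension two, for the escape exponent asked about in [1, Section 4].

The separate result of [1] on branching random walks is not considered here.

## 2. Proof of Theorem 1

**The graph.** For $n\ge0$ let $L_n$ be the vertical line $x=2^n$. Call the horizontal edges that meet $L_n$ from the left its *doors*. Start with all horizontal edges of $\mathbb Z^2$, together with the vertical edges along the lines $L_n$. Run the walk with one rule:

> For each $n\ge1$, when the walk first reaches $L_n$, delete every door of $L_n$ except the one it has just used.

Let $H$ consist of the edges that are never deleted. The graph is always connected and is fixed between deletions, so by (R) the walk almost surely reaches every $L_n$. No edge is deleted after being crossed. Hence every accepted step is along an edge of $H$ and every refused step is along an edge missing from $H$. The walk we have run is therefore $W_H$.

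**The estimate.** Fix $n\ge1$ and put $\ell=2^{n-1}$. Condition on the past up to the first arrival at $L_n$, and take the arrival point as the origin of coordinates. Let $(X_t,Y_t)$ be the position $t$ letters later, frozen on hitting $L_{n-1}=\{x=-\ell\}$ or $L_{n+1}=\{x=2\ell\}$.

Until it is frozen, the walk moves on the comb below. Vertical steps are allowed only when $X=0$. All horizontal steps are allowed, except left steps from $(0,y)$ with $y\ne0$.

```
 x = -ℓ        x = 0                      x = 2ℓ
                 |
                 +--------------------------o
                 +--------------------------o
   o-------------*--------------------------o
                 +--------------------------o
                 +--------------------------o
                 |
```

Before freezing, reading one letter has the following effects on average.

- If $X=0$, then $X^+$ increases by $\frac14$ and $Y^2$ by $\frac12$. Elsewhere both have mean change zero.
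- If $X=Y=0$, then $X^-$ increases by $\frac14$ and $|Y|$ by $\frac12$. Elsewhere both have mean change zero.

All four quantities start at $0$, so $\mathbb E Y_t^2=2\,\mathbb E X_t^+$ and $\mathbb E|Y_t|=2\,\mathbb E X_t^-$ for every $t$. By Cauchy–Schwarz and $X_t\le2\ell$,
$$
2\ell\;\mathbb P(X_t=-\ell)\;\le\;2\,\mathbb E X_t^-\;=\;\mathbb E|Y_t|\;\le\;\sqrt{\mathbb E Y_t^2}\;=\;\sqrt{2\,\mathbb E X_t^+}\;\le\;2\sqrt\ell. \tag{1}
$$
Let $t\to\infty$. After first reaching $L_n$, the walk hits $L_{n-1}$ before $L_{n+1}$ with probability at most $\ell^{-1/2}=2^{-(n-1)/2}$.

**Conclusion.** These probabilities are summable. By Borel–Cantelli, almost surely, for all large $n$ the walk stays to the right of $L_{n-1}$ between its first arrivals at $L_n$ and $L_{n+1}$. Its horizontal coordinate therefore tends to $+\infty$. So it visits every site finitely often. It also visits only finitely many sites of the infinite line $L_0$, all of which are reachable from the origin in $H$. $\qquad\blacksquare$

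The one-step calculations for $X^\pm$ and $|Y|$ are instances of the discrete Tanaka formula. The identity for $Y^2$ reflects the familiar slow motion along the spine of a comb [7].

## 3. Proof of Theorem 2

Start with the same graph and proceed in rounds $n=1,2,\dots$. In round $n$, start walk $n$ at the origin and resume walks $1,\dots,n-1$. Run these walks one after another, pausing each when it first reaches $L_n$. Then delete the doors of $L_n$ that none of them used. Let $H$ consist of the edges never deleted.

Each letter read is uniform given everything read before it. The graph stays connected, so by (R) every round ends almost surely. No crossed edge is deleted, so walk $i$ is $(W_i)_H$.

Fix $i\le n$, and define $\ell$ and $(X_t,Y_t)$ for walk $i$ as in Section 2. The only change is that the comb now has up to $n$ teeth on the left. The identity $\mathbb E Y_t^2=2\,\mathbb E X_t^+$ is unaffected, so $\mathbb E|Y_t|\le2\sqrt\ell$ as in (1).

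Suppose there is a left tooth at height $a$. At $(0,a)$, the quantities $X^-\mathbf 1_{\{Y=a\}}$ and $|Y-a|$ increase on average by $\frac14$ and $\frac12$ respectively. Elsewhere both have mean change zero. Hence
$$
2\ell\;\mathbb P\big((X_t,Y_t)=(-\ell,a)\big)\le2\,\mathbb E\big[X_t^-\mathbf 1_{\{Y_t=a\}}\big]=\mathbb E|Y_t-a|-|a|\le\mathbb E|Y_t|\le2\sqrt\ell .
$$
Sum over the left teeth and let $t\to\infty$. After first reaching $L_n$, walk $i$ hits $L_{n-1}$ before $L_{n+1}$ with probability at most $n2^{-(n-1)/2}$. This is summable in $n$. The conclusion of Section 2 therefore holds almost surely for each $i$, and hence for all $i$ simultaneously. $\qquad\blacksquare$

## 4. A second proof, with a rate of escape

Keep *all* vertical edges. The height $Y_t$ after $t$ letters is then determined by $W$, whichever horizontal edges are present. David and Tiba [4] also use this observation. It lets us define $H$ without circularity:

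> For $y\ge1$, keep the whole of row $y$ if $\rightarrow$ has a strict majority among the first $y$ horizontal letters read at height $y$. Delete all other horizontal edges.

Let $X_t$ now be the horizontal coordinate of $W_H$ after $t$ letters.

**Theorem 3.** *Almost surely $X_t/t^\alpha\to+\infty$ for every $\alpha<3/4$.*

This implies Theorem 1, because $H$ contains the whole vertical axis. Counting only accepted steps as time would only increase the rate.

Choosing rows by majority is the idea behind the Gale–Berlekamp switching game [2]. Conditioning on the height process, and the exponent $3/4$, are familiar from walks in layered media [3, 6].

*Proof.* Let $N_y(t)$ be the number of horizontal letters read at height $y$ among the first $t$ letters. The vote in row $y\ge1$ ends at time $T_y=\inf\{t:N_y(t)=y\}$.

**Most votes end early.** Put
$$D_t=|Y_t-y|+y-N_y(t).$$
Then $D_0=2y$, and $D_t>0$ for $t<T_y$. Off row $y$, the two vertical letters change $D$ by $+1$ and $-1$, and horizontal letters leave it unchanged. On row $y$, vertical letters change it by $+1$ and horizontal letters by $-1$. Thus $D_t$ is a martingale and $D_t^2-t/2$ is a submartingale.

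For an integer $k\ge1$, let $\sigma$ be the first time $D$ hits $0$ or $2ky$. Optional stopping gives $\mathbb P(D_\sigma=2ky)=1/k$ and $\mathbb E\sigma\le2\,\mathbb E D_\sigma^2=8ky^2$. By Markov's inequality,
$$
\mathbb P(T_y>k^2y^2)\le\mathbb P(D_\sigma=2ky)+\mathbb P(\sigma>k^2y^2)\le 9/k .
$$
In particular, every vote ends almost surely.

Fix $0<\varepsilon<1/8$ and call $y$ *late* if $T_y>y^{2+2\varepsilon}$. Taking $k=\lfloor y^\varepsilon\rfloor$ shows that this has probability at most $18y^{-\varepsilon}$. Hence $\sum_{y\text{ late}}1/y$ has finite mean, and so the late rows almost surely have density zero.

**Mean and variance.** From now on, condition on an entire height process for which every vote ends and the late rows have density zero. This fixes all the $N_y(t)$, while the horizontal letters remain independent fair signs. Let $S_y(j)$ be the sum of the first $j$ signs read at height $y$. Then
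$$
X_t=\sum_{y\ge1}S_y\big(N_y(t)\big)\,\mathbf 1_{\{S_y(y)>0\}} .
$$
The summands are independent, so $\operatorname{Var}X_t\le\sum_yN_y(t)\le t$.

The $y$ voting letters of row $y$ are exchangeable, and its later letters are independent of the vote. The $y$th summand therefore has mean
$$
\frac{\min(N_y(t),y)}{y}\;\mathbb E\big[S_y(y)^+\big].
$$
This is always nonnegative. If $T_y\le t$, the central limit theorem shows that it is at least an absolute positive constant times $\sqrt y$.

Put $m=t^{1/(2+2\varepsilon)}$. All but $o(m)$ of the rows $1\le y\le m$ have $T_y\le t$. So, for some $c>0$ and all large $t$,
$$
\mathbb E X_t\ge2c\,m^{3/2}=2c\,t^\beta,\qquad\text{where }\beta=\frac3{4+4\varepsilon}>\frac23 .
$$

**Conclusion.** Chebyshev's inequality gives $\mathbb P(X_t<ct^\beta)\le c^{-2}t^{1-2\beta}$ for large $t$. This is summable along the cubes $t=n^3$. Between consecutive cubes, $X$ changes by at most $O(t^{2/3})=o(t^\beta)$. By Borel–Cantelli, $\liminf X_t/t^\beta\ge c$ almost surely. Letting $\varepsilon\to0$ along a sequence proves the theorem. $\qquad\blacksquare$
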